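\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Exact relaxation for the 2d directed Ising model]{Exact relaxation and dynamical transition for the 2d directed Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
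We study time correlations for the directed Ising model, a family of irreversible
single spin-flip dynamics on $\Z^2$ that preserve the Ising measure. For totally
asymmetric rates we first find, at every temperature, the law of the whole stationary
trajectory of a spin: its flip times form an explicit determinantal process. This gives
the autocorrelation in closed form, with decay $t^{-1/4}$ at the critical point. Then we
prove, throughout the paramagnetic phase, the transition in the relaxation rates that
Godr\`eche and Pleimling observed numerically. Correlation and response decay at the same
rate for weak asymmetry. For strong asymmetry the two rates differ, and the first one is
an explicit linear function of the asymmetry.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about a stochastic dynamics for the planar Ising model in which each spin
is influenced more by two of its neighbors than by the other two. The asymmetry destroys
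reversibility, but it allows time correlations to be computed exactly.

The equilibrium Ising model is solved in dimensions one and two. Its dynamics was solved
in dimension one by Glauber \cite{Gl}, and the solution extends to asymmetric rates
\cite{Go,WSS}. These solutions rely on closed linear equations for the moments. In
dimension two the equations do not close. As far as we know, no time autocorrelation has
been computed there for any local single spin-flip dynamics preserving the Ising measure
at a positive finite temperature.

To state the problem, let us recall the setting. For $\beta>0$ consider the Ising model
on $\{-1,1\}^{\Z^2}$ with formal weight $\exp(\beta\sum_{x\sim y}\s_x\s_y)$, and put
\[
k=\sinh^2 2\beta .
\]
The critical point is $k=1$. Every Gibbs measure is a mixture of the plus and minus
states \cite{Ai,Hi}, so exactly one Gibbs measure $\mu$ is invariant under the global
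spin flip. Given a dynamics preserving $\mu$, two basic quantities describe its
relaxation: the {\em autocorrelation} $C(t)=\E[\s_0(0)\s_0(t)]$, and the {\em response}
$R(t)$ of $\s_0(t)$ to a small field applied at the origin at time $0$. For a reversible
dynamics they are tied by the fluctuation-dissipation relation $R=-C'$.

K\"unsch \cite{Ku} found irreversible rates that preserve $\mu$ and depend on only two
of the four neighbors; see also \cite{GB}. Mixing these rates with their mirror image
gives the {\em directed Ising model}, with an asymmetry parameter $V\in[-1,1]$. For the
analogous chain, Godr\`eche \cite{Go} discovered a dynamical transition. Below a
threshold value of $|V|$ the functions $C$ and $R$ decay at the same exponential rate.
Above it $R$ decays faster, and $R/(-C')$ tends to zero. The spherical model, whose
equations are also linear, behaves in the same way \cite{GL}. On the basis of
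simulations, Godr\`eche and Pleimling \cite{GP} predicted this transition for the square
lattice in the paramagnetic phase.

We obtain results of two kinds.
\begin{itemize}
\item For $|V|=1$ and every $\beta$ we determine the law of the trajectory of one spin
(Theorem \ref{th:det}), and the long time behavior of its autocorrelation, persistence
probability and response (Theorem \ref{th:asy}).
\item For every $k<1$ we prove that the decay rates of $C$ and $R$ coincide for $|V|$
near $0$ and differ for $|V|$ near $1$. In the second regime the rate of $C$ is exactly
$2(1-k)|V|$ (Theorem \ref{th:trans}).
\end{itemize}

Both come from one observation. The cancellation that makes $\mu$ stationary is the
commutation of the diagonal transfer matrix with the Hamiltonian of the quantum Ising
chain, a classical fact of the equilibrium theory \cite{SM,Ba}. It follows that for
$|V|=1$ each NW-SE diagonal, observed alone, evolves as the ground state process of that
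chain. This is a Markov intertwining of the kind introduced by Diaconis and Fill
\cite{DF} and used by Borodin and Ferrari \cite{BF} for random surfaces. Irreversible
dynamics were derived from the Yang--Baxter equation for the six vertex model in
\cite{NP}. The free fermion analysis of the chain is classical \cite{LSM,Pf}, and its
correlations have been studied in depth (see \cite{PA} and the references there). What
is new is that they are the correlations of a local dynamics in the plane.

For $|V|<1$ we no longer have a formula for $C$. However, the generator is a combination
of the totally asymmetric one and a reversible one, and the reversible part does not
affect correlations at distances much larger than the elapsed time. These remain
computable, and correlation inequalities carry the information back to the origin.

The model and the theorems are stated in Section \ref{sec:model}. The intertwining is
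established in Section \ref{sec:chain}. Section \ref{sec:total} treats the totally
asymmetric case, and Section \ref{sec:trans} the dynamical transition.

\section{The model and the results}\label{sec:model}

\subsection{The model}

For $x=(x_1,x_2)\in\Z^2$ let $|x|=|x_1|+|x_2|$ and $\ell(x)=x_1+x_2$. We call
$\{\ell=n\}$ the $n$-th {\em diagonal}, and put $\Delta_r=\{x:|x|<r\}$. We write $\s^x$
for $\s$ flipped at $x$, and $\nabla_xf(\s)=\frac12\s_x(f(\s)-f(\s^x))$. Define
\[
c_x^{+}(\s)=e^{-2\beta\s_x(\s_{x-e_1}+\s_{x-e_2})},\qquad
c_x^{-}(\s)=e^{-2\beta\s_x(\s_{x+e_1}+\s_{x+e_2})} .
\]
In the directed Ising model the spin at $x$ flips, in continuous time, at rate
\begin{equation}\label{rates}
c_x^V=\frac{1+V}{2}\,c_x^{+}+\frac{1-V}{2}\,c_x^{-},\qquad -1\le V\le1 .
\end{equation}
Up to the reflection $x\mapsto-x$, which exchanges $V$ and $-V$, these are the rates of
\cite{GP} multiplied by $2(1+k)$. We will use the expansion
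\begin{equation}\label{expand}
e^{-2\beta\xi(\xi'+\xi'')}=1+k-\sqrt{k(1+k)}\,\xi(\xi'+\xi'')+k\,\xi'\xi'',
\qquad \xi,\xi',\xi''\in\{-1,1\}.
\end{equation}
Let $P_t=P^V_t$ be the semigroup, let $\PP$ and $\E$ refer to the process started from
$\mu$, and set
\[
C_x(t)=C^V_x(t)=\E[\s_x(0)\s_0(t)],\qquad C(t)=C_0(t).
\]
The following properties are standard.

\begin{proposition}\label{prop:basic}
\begin{enumerate}
\item $P_t$ maps increasing functions to increasing functions. Moreover, there is
$K_0=K_0(\beta)$ with the following property. Two processes that have the rates
\eqref{rates} and the same initial spins in $\Delta_r$ can be coupled to agree at the
origin up to time $t$, except with probability at most $(K_0t/r)^r$.
\item The measure $\mu$ is stationary, and $P_t^{-V}$ is the adjoint of $P_t^V$ in
$L^2(\mu)$. The rates $c^0_x$ satisfy detailed balance.
\item $C_x(t)\ge0$ and $C_{x+y}(t+s)\ge C_x(t)\,C_y(s)$.
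\end{enumerate}
\end{proposition}

\begin{proof}
The rates are attractive and at most $e^{4\beta}$, so there is a monotone graphical
construction with Poisson clocks of rate $2e^{4\beta}$; see \cite{Li}. A disagreement can
reach the origin only if $r$ clocks ring in order along a lattice path ending there. This
has probability at most $(8e^{4\beta}t)^r/r!$, which proves (1).

On a torus the Ising weight $W$ satisfies $W(\s^x)/W(\s)=c_x^+(\s)c_x^-(\s)$, and
$c_x^\pm(\s^x)=1/c_x^\pm(\s)$. Hence $W(\s^x)c_x^V(\s^x)=W(\s)c_x^{-V}(\s)$. By
\eqref{expand} we also have $\sum_xc_x^+=\sum_xc_x^-$. So the generators with parameters
$V$ and $-V$ are adjoint. The torus measures converge to $\mu$, and (2) follows using (1).

The FKG inequality gives $C_x(t)\ge0$. The functions $f=P_t^{-V}\s_{x+y}$ and
$g=P_s^V\s_0$ are odd and increasing. Applying FKG conditionally on $\s_y$ we get
$C_{x+y}(t+s)=\mu(fg)\ge\mu(f\s_y)\mu(g\s_y)=C_x(t)C_y(s)$.
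\end{proof}

\subsection{The results}

A field $h(s)$ at the origin multiplies the flip rate there by $e^{-h(s)\s_0}$. To first
order it changes the mean of $\s_0(t)$ by $\int_0^tR(t-s)h(s)\,ds$, with $R$ as follows.

\begin{definition}
The response function is $R(t)=2\mu\big(c_0^V\,\nabla_0P_t\s_0\big)$. The relaxation
rates are
\[
\alpha_C(V)=\lim_{t\to\infty}-\frac1t\log C(t),\qquad
\alpha_R(V)=\liminf_{t\to\infty}-\frac1t\log R(t).
\]
\end{definition}

By Proposition \ref{prop:basic}(3) the first limit exists, and
\begin{equation}\label{fekete}
\alpha_C(V)=\inf_{t>0}-\frac1t\log C(t).
\end{equation}
Both $C$ and $R$ are even in $V$. Our formulas involve the functions
\[
\e(\theta)=2\sqrt{1+k^2-2k\cos\theta},\qquad
w(\theta)=\frac{2(1-k\cos\theta)}{\e(\theta)},
\]
the extreme values $\e_0=2|1-k|$ and $\e_1=2(1+k)$ of $\e$, and the kernel
\begin{equation}\label{kernel}
K(t)=\frac1{2\pi}\int_{-\pi}^{\pi}\big(w(\theta)+\sgn t\big)\,e^{-\e(\theta)|t|}\,d\theta,
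\qquad \sgn 0=0 .
\end{equation}
The first theorem describes the trajectory of a spin. Let $N_t$ be the number of flips at
the origin during $[0,t]$.

\begin{theorem}\label{th:det}
Let $V=1$ and $\beta>0$. The flip times of the spin at the origin form a determinantal
point process, with correlation functions $\det[K(t_i-t_j)]_{i,j=1}^r$. In particular,
for every complex $z$,
\begin{equation}\label{fred}
\E\, z^{N_t}=\sum_{r\ge0}\frac{(z-1)^r}{r!}\int_{[0,t]^r}\det[K(t_i-t_j)]_{i,j=1}^r\,
dt_1\cdots dt_r .
\end{equation}
This Fredholm determinant equals $C(t)$ for $z=-1$, and $\PP(N_t=0)$ for $z=0$.
\end{theorem}

The second theorem gives the long time behavior.

\begin{theorem}\label{th:asy}
Let $V=1$ and $\beta>0$.
\begin{itemize}
\item[(a)] For an integer $n\ge0$ and $t\ge0$ put $s=n+\frac{4k}{1+k}t$. As $s\to\infty$,
\begin{align*}
C_{(n,n)}(t)&\sim (1-k^2)^{-1/4}(\pi s)^{-1/2}\,k^ne^{-\e_0t} &&\text{if }k<1,\\
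C_{(n,n)}(t)&\sim 2^{1/12}e^{3\zeta'(-1)}\,s^{-1/4} &&\text{if }k=1,\\
C_{(n,n)}(t)-m^2&\sim \frac{m^2k^2}{2\pi(k^2-1)^2s^2}\,k^{-2n}e^{-2\e_0t} &&\text{if }k>1,
\end{align*}
where $m=(1-k^{-2})^{1/8}$ is the spontaneous magnetization.
\item[(b)] The persistence probability satisfies
\[
\lim_{t\to\infty}\frac1t\log\PP(N_t=0)=\frac1{2\pi}\int_0^\infty
\log\bigg(\frac12+\frac{\omega^2-4(1-k^2)}{2\sqrt{(\omega^2+\e_0^2)(\omega^2+\e_1^2)}}\bigg)
d\omega .
\]
At the critical point the limit is $\frac2\pi-1$.
\item[(c)] Let $C^*$ be the autocorrelation at the dual temperature, where $k$ is replaced
by $1/k$. Then
\[
2e^{-4\beta}\le\frac{R(t)}{e^{-\e_1t}\,C^*(kt)}\le2e^{4\beta},\qquad
\lim_{t\to\infty}\frac1t\log\frac{R(t)}{-C'(t)}=-4\min(k,1).
\]
\end{itemize}
\end{theorem}

The third theorem concerns general asymmetry.

\begin{theorem}\label{th:trans}
Let $0<k<1$. For every $V\in[-1,1]$:
\begin{itemize}
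\item[(a)] $C(t)\le e^{-\e_0|V|t}$ for all $t\ge0$;
\item[(b)] if $\alpha_C(V)>\e_0|V|$, then $-\frac1t\log R(t)$ converges to $\alpha_C(V)$.
\end{itemize}
Moreover, there are $0<V_0\le V_1<1$, depending on $k$, such that
\begin{align}
\alpha_R(V)=\alpha_C(V)&>\e_0|V| &&\text{for }|V|<V_0,\label{weak}\\
\alpha_R(V)>\alpha_C(V)&=\e_0|V| &&\text{for }|V|>V_1.\label{strong}
\end{align}
In particular $\alpha_C$ is not analytic on $(0,1)$.
\end{theorem}

\begin{remark}
All the quantities above are invariant under the global spin flip. The theorems therefore
hold with any Gibbs measure in place of $\mu$, for instance in the plus phase.
\end{remark}

\begin{remark}
Theorem \ref{th:trans} establishes the two regimes of \cite{GP} in terms of relaxation
rates. Two finer features suggested there are not proved: that one can take $V_0=V_1$, and
the limiting behavior of the ratio $R/(-C')$ itself for $0<|V|<1$. Also, the exponent $1/4$
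in Theorem \ref{th:asy} is measured at a fixed site in the presence of a drift. It does not
determine the dynamical critical exponent of the reversible dynamics.
\end{remark}

\section{The relation between the directed dynamics and the quantum Ising chain}
\label{sec:chain}

Fix an even $L\ge4$ and consider the cylinder $\Z^2/(L,-L)\Z$. We record its $n$-th
diagonal as $\eta^{(n)}\in\{-1,1\}^{\Z/L\Z}$, where $\eta^{(n)}_j=\s_{(j,n-j)}$. Consecutive
diagonals interact through the transfer matrix
\[
T(\eta,\zeta)=\exp\Big(\beta\sum_j\zeta_j(\eta_{j-1}+\eta_j)\Big).
\]
On functions of one diagonal, with the usual scalar product, define $X_jf(\eta)=f(\eta^j)$,
$Z_jf(\eta)=\eta_jf(\eta)$ and
\[
H=\sum_jX_j+k\sum_jZ_jZ_{j+1}.
\]
Thus $-H$ is the Hamiltonian of the quantum Ising chain. With
$U(\eta)=k\sum_j\eta_j\eta_{j+1}$ we have
\begin{equation}\label{comm}
\sum_j\frac{T(\eta^j,\zeta)}{T(\eta,\zeta)}+U(\eta)
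=\sum_j\frac{T(\eta,\zeta^j)}{T(\eta,\zeta)}+U(\zeta).
\end{equation}
Indeed, by \eqref{expand} both sides equal
$L(1+k)-\sqrt{k(1+k)}\sum_j\zeta_j(\eta_{j-1}+\eta_j)+U(\eta)+U(\zeta)$.
Equation \eqref{comm} says that $HT=TH$.

Let $\psi>0$ be the normalized Perron vector of $H$, with eigenvalue $E$. By commutation,
$T\psi=T^*\psi=\lambda\psi$ for some $\lambda>0$. The {\em ground state process} is the
stationary Markov chain with generator $Q=\psi^{-1}(H-E)\psi$. It flips the spin $j$ at rate
$\psi(\eta^j)/\psi(\eta)$, and its invariant law is $\psi^2$.

For $M<N$ and functions $\chi,\phi$ of one diagonal, define a signed measure on the
diagonals $M,\dots,N$ by
\[
\pi_{\chi,\phi}=\chi(\eta^{(M)})\prod_{n=M}^{N-1}
\frac{T(\eta^{(n)},\eta^{(n+1)})}{\lambda}\;\phi(\eta^{(N)}).
\]
The measures $\pi_{\psi,\psi}$ are the marginals of the Gibbs measure $\mu_L$ of the infinite
cylinder. It is flip invariant, so $\mu_L\to\mu$ locally as $L\to\infty$.

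For $0\le V\le1$ and $\chi>0$, let $\mathcal G^{\chi}$ generate the following chain on the
diagonals $M,\dots,N$. On the diagonal $M$ the spin $j$ flips at rate
$V\chi(\eta^j)/\chi(\eta)$. On the diagonal $N$ the rates are $Vc^+_x$. On all the other
diagonals they are $c_x^V=Vc_x^++(1-V)c_x^0$.

\begin{lemma}\label{lem:int}
For every $\phi$ we have
$\pi_{\chi,\phi}\,\mathcal G^{\chi}=V\big(\pi_{\chi,H\phi}-\pi_{H\chi,\phi}\big)$.
\end{lemma}

\begin{proof}
By linearity we may take $\phi>0$. On the inner diagonals the rates $c_x^0$ are in detailed
balance with $\pi_{\chi,\phi}$ and contribute nothing. So we may take $V=1$.

Each diagonal appears in two factors of $\pi_{\chi,\phi}$, one on its left and one on its
right. The rate of a flip is the ratio by which that flip changes the left factor.
Consequently the flux entering a configuration through a given site, divided by the weight
of the configuration, is the ratio by which the flip changes the right factor.

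Sum these incoming and outgoing terms over the diagonal $n$, and add $U(\eta^{(n)})$ to both
sums. By \eqref{comm}, the incoming sum of the diagonal $n$ cancels the outgoing sum of the
diagonal $n+1$. What remains is $(H\phi/\phi)(\eta^{(N)})-(H\chi/\chi)(\eta^{(M)})$.
\end{proof}

\begin{corollary}\label{cor:int}
\begin{enumerate}
\item Let $V=1$. The joint law of finitely many spins of one diagonal of $\Z^2$, over a
bounded time interval, is the total variation limit as $L\to\infty$ of the corresponding law
for the ground state process.
\item For $n\ge0$ we have $C^1_{(n,n)}(t)=\lim_{L\to\infty}\Gamma_L(n,t)$, where
\[
\Gamma_L(n,t)=\big\langle Z_0\psi,\,(TT^*/\lambda^2)^n\,e^{t(H-E)}Z_0\psi\big\rangle .
\]
\item For $0\le V\le1$ and $n\ge1$,
\[
\big|C^V_{(n,n)}(t)-C^1_{(n,n)}(Vt)\big|\le2\,(K_0t/2n)^{2n}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Run $\mathcal G^\psi$ from $\pi_{\psi,\psi}$. By Lemma \ref{lem:int}, evolution for a time $t$
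maps $\pi_{\psi,\phi}$ to $\pi_{\psi,\phi'}$ with $\phi'=e^{Vt(H-E)}\phi$. Multiplication by
$f(\eta^{(N)})$ maps it to $\pi_{\psi,f\phi}$, and its total mass is $\langle\psi,\phi\rangle$.
Alternating these operations shows that $\eta^{(N)}$ is a stationary Markov chain with
generator $VQ$.

Now take $M<0\le N=2n$. The same operations show that the mean of $\s_{(n,n)}(0)\s_0(t)$ is
\[
\big\langle Z_0\psi,(T/\lambda)^{2n}e^{Vt(H-E)}Z_n\psi\big\rangle=\Gamma_L(n,Vt).
\]
Here we used that $T=T^*\mathcal S$, where $\mathcal S$ is the translation with
$\mathcal SZ_j\psi=Z_{j-1}\psi$, which commutes with $T$ and $H$.

Finally let $M\to-\infty$ and $L\to\infty$, and compare with the process on $\Z^2$ by
Proposition \ref{prop:basic}(1). For $V=1$ no spin is influenced by higher diagonals, so the
truncation at $N$ causes no error. This gives (1) and (2). For general $V$ the rates agree in
$\Delta_{2n}$, which gives (3).
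\end{proof}

\section{The totally asymmetric dynamics}\label{sec:total}

Throughout this section $V=1$.

\subsection{Representation through free fermions}

We recall the diagonalization of $H$ from \cite{LSM,Pf}. For $0\le j<L$ let
\[
A_j=X_0\cdots X_{j-1}Z_j,\qquad B_j=A_jX_j,\qquad a_j=\tfrac12(A_j-B_j).
\]
Then $A_j^*=A_j$, $B_j^*=-B_j$, the $a_j$ satisfy the canonical anticommutation relations,
and $X_j=1-2a_j^*a_j$. Given $\nu=\pm1$, extend the indices by $A_{j+L}=\nu A_j$ and
$B_{j+L}=\nu B_j$, and set
\[
H_\nu=\sum_{j=0}^{L-1}(A_jB_j+kB_jA_{j+1}),\qquad
\Theta_\nu=\{\theta\in(-\pi,\pi]:e^{iL\theta}=\nu\}.
\]
We have $H=H_{-}$ on even functions and $H=H_{+}$ on odd functions. There are fermionic modes
$d_\theta$, $\theta\in\Theta_\nu$, linear in the $A_j$ and $B_j$, such that
\begin{equation}\label{diag}
H_\nu=\sum_{\theta\in\Theta_\nu}\e(\theta)\big(\tfrac12-d_\theta^*d_\theta\big).
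\end{equation}
For $\nu=+1$ their vacuum is even if $k<1$ and odd if $k>1$. For $\nu=-1$ the vacuum is
$\psi$, and
\begin{equation}\label{bog}
a_0=L^{-1/2}\sum_{\theta\in\Theta_-}\big(u_\theta d_\theta+iv_\theta d_{-\theta}^*\big),\qquad
u_\theta^2=\frac{1+w(\theta)}2,\quad v_\theta^2=\frac{1-w(\theta)}2,
\end{equation}
where $u_\theta$ is real and even in $\theta$, and $v_\theta$ is real and odd.

We also need the action of $TT^*$ on these modes. Its spectrum is classical
\cite[Chapter 7]{Ba}; we give a proof in order to match its eigenvalues with those of $H$. Let
\[
g(\e)=\log\frac{\e_1+\e}{\e_1-\e}\in[0,\infty],\qquad 0\le\e\le\e_1,
\]
with the convention $0\cdot\infty=0$.

\begin{lemma}\label{lem:spec}
There are numbers $\delta_L\to0$, $\kappa_L\to1$ and a random subset $S$ of $\Theta_+$, with
expectation $\mathbf E_L$, such that for all $n$ and $t$
\[
\Gamma_L(n,t)=\kappa_L^n\,e^{-\delta_Lt}\;
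\mathbf E_L\exp\Big(-\sum_{\theta\in S}\big[t\e(\theta)+n\,g(\e(\theta))\big]\Big).
\]
The size of $S$ is odd if $k<1$ and even if $k>1$.
\end{lemma}

\begin{proof}
For $\tau=\pm1$ define $T^\tau$ as $T$, with the sum over $0\le j<L$ and
$\eta_{-1}=\tau\eta_{L-1}$. Let $T_\nu$ act as $T^{-\nu p}$ on functions of parity $p=\pm1$.
Thus $T=T_-$ on even functions and $T=T_+$ on odd functions. We claim that for all $j$
\begin{equation}\label{TAB}
(A_j-B_j)T_\nu=\sqrt k\,T_\nu(A_{j+1}-B_j),\qquad
T_\nu(A_j+B_j)=\sqrt k\,(A_j+B_{j-1})T_\nu .
\end{equation}
To check this on functions of parity $p$, let $\tau=-\nu p$. Put $\xi_{2j-1}=\zeta_j$ and
$\xi_{2j}=\eta_j$ for $0\le j<L$, and also $\xi_{-2}=-\tau\eta_{L-1}$ and
$\xi_{2L-1}=\tau\zeta_0$. Define $W_i$ for $-2\le i\le2L-1$ by $W_{-1}=T^\tau(\eta,\zeta)$ and
$W_{i+1}=W_ie^{-2\beta\xi_i\xi_{i+1}}$. Then
\begin{equation}\label{W}
\xi_i(W_{i-1}-W_{i+1})=\sqrt k\,(\xi_{i-1}+\xi_{i+1})W_i .
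\end{equation}
For $0\le j<L$, the kernels of $A_jT^\tau$, $B_jT^\tau$, $T^{-\tau}A_j$ and $T^{-\tau}B_j$ are
respectively
\[
\xi_{2j}W_{2j-1},\qquad \xi_{2j}W_{2j+1},\qquad \xi_{2j-1}W_{2j-2},\qquad -\xi_{2j-1}W_{2j}.
\]
On functions of parity $p$, the kernel $\xi_{-2}W_{-1}$ acts as
$-\tau p\,B_{L-1}T^\tau=B_{-1}T^\tau$, and $\xi_{2L-1}W_{2L-2}$ acts as
$-\tau p\,T^{-\tau}A_0=T^{-\tau}A_L$. So \eqref{W}, with $i=2j$ and $i=2j-1$, is \eqref{TAB}.

Let $Y_\nu=T_\nu T_\nu^*$. Insert between $T_\nu$ and $T_\nu^*$ each of the identities
\begin{align*}
(A_j+B_j)+(A_{j+1}-B_j)&=(A_{j+1}+B_j)+(A_j-B_j),\\
(A_{j+1}+B_{j+1})-(A_{j+1}-B_j)&=(A_{j+1}+B_j)-(A_{j+1}-B_{j+1}).
\end{align*}
Move the left sides across $T_\nu$ by \eqref{TAB}, and the right sides across $T_\nu^*$ by the
adjoint relations. Since $[H_\nu,A_j]=2kB_{j-1}-2B_j$ and $[H_\nu,B_j]=2kA_{j+1}-2A_j$, the
result is
\[
\big(\e_1F+[H_\nu,F]\big)Y_\nu=Y_\nu\big(\e_1F-[H_\nu,F]\big)
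\]
for $F=A_j$ and $F=B_j$, hence for their linear combinations. The choice $F=d_\theta$ shows
that the vacuum is an eigenvector of $Y_\nu$. The choice $F=d_\theta^*$ gives
$Y_\nu d_\theta^*=e^{-g(\e(\theta))}d_\theta^*Y_\nu$.

To find the eigenvalue of the vacuum we take the trace. We have
\[
\sum_{\eta,\zeta}T^\tau(\eta,\zeta)^2=(2\cosh2\beta)^{2L}+\tau(2\sinh2\beta)^{2L},\qquad
\sum_{\eta,\zeta}T^\tau(\eta,\zeta)T^\tau(-\eta,\zeta)=4^L .
\]
Summing over the two parities gives $\tr Y_\nu=(2\cosh2\beta)^{2L}=(2\e_1)^L$. As
$1+e^{-g(\e)}=2\e_1/(\e_1+\e)$, the eigenvalue of the vacuum is
$\prod_{\theta\in\Theta_\nu}(\e_1+\e(\theta))$.

Expand the odd unit vector $Z_0\psi$ in the occupation basis of $H_+$, and let the squared
moduli of the coefficients be the law of the occupied set $S$. This gives the stated formula
and parity, with
\[
\delta_L=\frac12\Big(\sum_{\Theta_-}-\sum_{\Theta_+}\Big)\e(\theta),\qquad
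\log\kappa_L=\Big(\sum_{\Theta_+}-\sum_{\Theta_-}\Big)\log(\e_1+\e(\theta)).
\]
Both tend to zero. Indeed $\Theta_-=\Theta_++\pi/L$ modulo $2\pi$, so for a continuous,
periodic, piecewise $C^1$ function $f$ we have
$(\sum_{\Theta_-}-\sum_{\Theta_+})f\to\frac12\int_{-\pi}^{\pi}f'=0$.
\end{proof}

\subsection{Flip times}

\begin{proof}[Proof of Theorem \ref{th:det}]
In the ground state process, the jumps of the spin $0$ have rate matrix $\psi^{-1}X_0\psi$.
Write $F(t)=e^{-tH_-}Fe^{tH_-}$ for an operator $F$. The correlation function of the jump
times at $t_1<\dots<t_r$ is then
\[
\big\langle\psi,X_0e^{(t_r-t_{r-1})(H-E)}X_0\cdots e^{(t_2-t_1)(H-E)}X_0\psi\big\rangle
=\langle\psi,X_0(t_r)\cdots X_0(t_1)\psi\rangle .
\]
By \eqref{diag} and \eqref{bog}, for $t\ge0$,
\[
\langle\psi,a_0(t)a_0^*\psi\rangle=\frac1L\sum_{\Theta_-}u_\theta^2e^{-\e(\theta)t},\qquad
\langle\psi,a_0^*(t)a_0\psi\rangle=\frac1L\sum_{\Theta_-}v_\theta^2e^{-\e(\theta)t}.
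\]
The expectations of $a_0(t)a_0$ and $a_0^*(t)a_0^*$ vanish, because $u_\theta v_\theta$ is odd.
So Wick's formula for the time ordered product of the operators $(a_0^*a_0)(t_i)$ reduces to
the determinant $\det[G(t_j-t_i)]$, where
\[
G(t)=\langle\psi,a_0^*(t)a_0\psi\rangle\ \text{ for }t\ge0,\qquad
G(t)=-\langle\psi,a_0(-t)a_0^*\psi\rangle\ \text{ for }t<0 .
\]
Since $X_0=1-2a_0^*a_0$, the correlation function equals $\det[\delta_{ij}-2G(t_j-t_i)]$. The
entries of this matrix are Riemann sums for $K(t_i-t_j)$, also for $i=j$, and they converge
boundedly.

We now use Corollary \ref{cor:int}(1). Its proof realizes the ground state process as a
diagonal with rates $c_x^+$, so all the flip processes involved are dominated by a Poisson
process of fixed rate. Hence their factorial moment measures converge. This identifies the
correlation functions on $\Z^2$, and \eqref{fred} is the expansion in factorial moments.
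\end{proof}

\subsection{Long time behavior}

\begin{proof}[Proof of Theorem \ref{th:asy}(a)]
For $t=0$ the three formulas are the known asymptotics of the equilibrium diagonal
correlation; see \cite{Wu,LM} and the review \cite[Sections 3 and 4]{Mc}. We reduce the general
case to this one.

Let $r=2$ and $\mathcal A=\{S\ne\emptyset\}$ if $k>1$. Otherwise let $r=1$, let $\mathcal A$ be
the sure event, and put $m=0$. On $\mathcal A$ define
\[
J_1=\sum_{\theta\in S}\e(\theta)-r\e_0,\qquad
J_2=\sum_{\theta\in S}g(\e(\theta))-r\,g(\e_0).
\]
Both are nonnegative, by the parity of $|S|$ when $k\ne1$ and because $\e_0=0$ when $k=1$. Set
$F_L(n,t)=\mathbf E_L[e^{-tJ_1-nJ_2};\mathcal A]$, and note that $e^{-g(\e_0)}=\min(k,1/k)$.

For $k>1$, Lemma \ref{lem:spec} shows that every limit point of the probability of
$\{S=\emptyset\}$ is within $k^{-2n}$ of $C_{(n,n)}(0)$, for all $n$. So this probability tends
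to $m^2$. Hence in all cases $F_L(n,t)$ has a limit $F(n,t)$, and
\[
C_{(n,n)}(t)-m^2=e^{-r(\e_0t+g(\e_0)n)}F(n,t).
\]
By the equilibrium result, $F(n,0)$ is asymptotic to a constant times a power of $n$. It remains
to show that $F(n,t)\sim F(\lfloor s\rfloor,0)$.

Put $b=1/g'(\e_0)=4k/(1+k)$, so that $s=n+bt$, and fix $0<\delta<1$. If $\min(J_1,J_2)<\rho$ with
$\rho$ small, then $(|S|-r)\e_0=0$, and $\e(\theta)$ is close to $\e_0$ for all $\theta\in S$.
Thus we can choose $\rho>0$, independent of $L$, so that $|J_1-bJ_2|\le\delta bJ_2$ on this
event. There $tJ_1+nJ_2$ lies between $(1-\delta)sJ_2$ and $(1+\delta)sJ_2$. On the complement
both $J_1$ and $J_2$ are at least $\rho$. Letting $L\to\infty$ we obtain
\[
F(\lceil(1+\delta)s\rceil,0)-e^{-\rho s}\le F(n,t)\le
F(\lfloor(1-\delta)s\rfloor,0)+e^{-\rho(n+t)} .
\]
Now let $s\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:asy}(b)]
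Since $K(t)=O(1/(1+|t|))$, we have $K\in L^2(\R)$. Its Fourier transform $\widehat K(\omega)$ is
the average over $\theta$ of $(2\e w+2i\omega)/(\e^2+\omega^2)$. Here $2\e w=\e^2/2+2(1-k^2)$,
and the average of $(\e^2+\omega^2)^{-1}$ is $((\omega^2+\e_0^2)(\omega^2+\e_1^2))^{-1/2}$.
Therefore
\[
\widehat K=\frac{1-\varphi}2,\qquad
\varphi(\omega)=\frac{\omega^2-4(1-k^2)-4i\omega}{\sqrt{(\omega^2+\e_0^2)(\omega^2+\e_1^2)}},
\qquad|\varphi|=1 .
\]

We first take $0<z<1$ and follow the method of Kac \cite{Ka}. Let $\mathcal K$ be convolution by
$K$, let $\Pi$ be the projection onto $L^2[0,t]$, and let $\mathcal K_t=\Pi\mathcal K\Pi$. Then
$\|\mathcal K_t\|\le1$ and $\|\mathcal K_t\|_{HS}^2\le t\|K\|_2^2$. The series \eqref{fred} is
$e^{-(1-z)tK(0)}$ times the Hilbert--Carleman determinant of $I-(1-z)\mathcal K_t$. Hence
\cite[Chapter 9]{Si}
\[
\log\E z^{N_t}=-(1-z)tK(0)-\sum_{r\ge2}\frac{(1-z)^r}{r}\tr\mathcal K_t^r,\qquad
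|\tr\mathcal K_t^r|\le t\|K\|_2^2 .
\]
We have $\|\Pi\mathcal K(I-\Pi)\|_{HS}^2=\int\min(|u|,t)K(u)^2du=o(t)$. So the inner projections
can be removed from $\tr\mathcal K_t^r$ at a cost $o(t)$, and
$t^{-1}\tr\mathcal K_t^r\to\frac1{2\pi}\int\widehat K^r$. Fourier inversion for the even part of
$K$ gives $K(0)=\frac1{2\pi}\int\re\widehat K$. Thus $t^{-1}\log\E z^{N_t}$ converges to
\[
\Phi(z)=\frac1{2\pi}\int_\R\log|1-(1-z)\widehat K|\,d\omega
=\frac1{2\pi}\int_0^\infty\log\Big(\frac{1+\re\varphi}2+z^2\,\frac{1-\re\varphi}2\Big)d\omega .
\]
As $z\downarrow0$, $\Phi(z)$ decreases to the integral in the statement. Since
$\PP(N_t=0)\le\E z^{N_t}$, this proves the upper bound.

For the lower bound we return to the ground state process. There the generating function of the
number of flips is $f_z(t)=\langle\psi,e^{tG_z}\psi\rangle$, with $G_z=H-E-(1-z)X_0$. For
$0\le z\le1$ the matrix $e^{tG_z}$ has nonnegative entries, and $v=e^{tG_z/2}\psi$ satisfies
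$0\le v\le\psi$. By Jensen's inequality, for $u\ge0$,
\[
f_0(u)\ge\langle v,e^{uG_0}v\rangle\ge\|v\|^2\exp\Big(u\frac{\langle v,G_0v\rangle}{\|v\|^2}\Big)
\ge f_z(t)^{1+u/t}\,e^{-zu}.
\]
In the last step we used $G_0\ge G_z-z$, $\|v\|^2=f_z(t)$, and
$\langle v,G_zv\rangle/\|v\|^2=(\log f_z)'(t)\ge t^{-1}\log f_z(t)$, which holds by convexity.
Let $L$, $u$ and $t$ tend to infinity, in this order. We get
$\liminf_u u^{-1}\log\PP(N_u=0)\ge\Phi(z)-z$, and we let $z\downarrow0$.

For $k=1$, the substitution $\omega=2(1/y-y)$ and an integration by parts turn the integral into
$-\frac2\pi\int_0^1\frac{1-y^2}{1+y^2}\,dy=\frac2\pi-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:asy}(c)]
The spins at $-e_1$ and $-e_2$ are not influenced by the origin. Given their trajectories, $\s_0$
is a two state chain. By \eqref{expand} its two rates add up to $\e_1+2k\s_{-e_1}\s_{-e_2}$. Using
Corollary \ref{cor:int}(1) and the Feynman--Kac formula,
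\begin{align*}
\mu(\nabla_0P_t\s_0)&=e^{-\e_1t}\,\E\exp\Big(-2k\int_0^t\s_{-e_1}(u)\s_{-e_2}(u)\,du\Big)\\
&=e^{-\e_1t}\lim_{L\to\infty}\big\langle\psi,e^{t(H-E-2kZ_{-1}Z_0)}\psi\big\rangle .
\end{align*}
We apply Kramers--Wannier duality. An even function of $\eta$ is a function $f$ of the set
$D=\{j:\eta_{j-1}\ne\eta_j\}$, which has even size. The map
$f\mapsto\sum_Df(D)\prod_{j\in D}\eta_j$ is a multiple of a unitary map on even functions. It
carries $Z_{j-1}Z_j$ to $X_j$, and $X_j$ to $Z_jZ_{j+1}$. So it carries $H$ to $kH'$, where $H'$
has parameter $1/k$, and it carries $H-2kZ_{-1}Z_0$ to $k(H'-2X_0)=kZ_0H'Z_0$. The limit above is
therefore $C^*(kt)$. As $e^{-4\beta}\le c_0^+\le e^{4\beta}$, the bounds on $R$ follow.

By part (a) at the dual temperature, $R$ decays at rate $2(1+k)$ if $k\le1$, and at rate $4k$ if
$k>1$. By Corollary \ref{cor:int}(2), $C$ is completely monotone. Hence, with $m=0$ for $k\le1$,
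\[
\frac{C(t)-C(2t)}t\le-C'(t)\le C(t-1)-m^2\qquad(t\ge1).
\]
By part (a), $-C'$ decays at rate $2(1-k)$ if $k\le1$, and at rate $4(k-1)$ if $k>1$. The
difference of the two rates is $4\min(k,1)$.
\end{proof}

\section{Relaxation rates and dynamical transition}\label{sec:trans}

We now turn to Theorem \ref{th:trans}. Let $0<k<1$ and, by symmetry, $0\le V\le1$. Put
\[
\gamma=-\tfrac12\log k,\qquad I_x(t)=\mu(\nabla_xP_t\s_0)\ge0 .
\]
The ratio $R(t)/I_0(t)$ lies between $2e^{-4\beta}$ and $2e^{4\beta}$. Below, $c$ and $c'$ are
positive constants that depend only on $\beta$ and $V$ and may change from line to line.

We use the following consequence of the logarithmic Sobolev inequality of Bauerschmidt and
Dagallier \cite{BD}, which is uniform in the external field. For $k<1$ there is $\lambda_0>0$ such
that
\begin{equation}\label{poincare}
\lambda_0\Var_\rho(f)\le\sum_x\rho\big((\nabla_xf)^2\big)
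\end{equation}
for every finite volume Ising measure $\rho$ with any boundary condition, and hence also for
$\rho=\mu$.

The proof rests on three lemmas. The first bounds the autocorrelation by a sum over sites $x$.
Each term is the influence of $x$ on $\s_0(t)$, weighted roughly by the equilibrium correlation
between $0$ and $x$.

\begin{lemma}\label{lem:1}
For all $x$ and $t$,
\[
I_x(t)\le c\,C_x(t),\qquad C(t)\le c\sum_x(1+|x|)^3e^{-\gamma|x|}I_x(t).
\]
\end{lemma}

If this sum is dominated by sites with $|x|=o(t)$, then $C$ and $R$ have the same rate. To decide
when this happens we use the intertwining, through the next lemma.

\begin{lemma}\label{lem:2}
There is $J>0$ such that the following holds for all large $t$, with $n=\lceil Jt\rceil$. Each of
the diagonals $2n$ and $-2n$ contains a site $y$ with
\[
C_y(t)\ge n^{-2}\,e^{-2\gamma n-\e_0Vt}.
\]
\end{lemma}

The last lemma says that for strong asymmetry a perturbation rarely returns to the origin.

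\begin{lemma}\label{lem:3}
$\alpha_R(V)\ge2-16e^{4\beta}\sqrt{1-V}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:trans}]
(a) By Proposition \ref{prop:basic}(3), $C(t)\le C^V_{(n,n)}(t)/C_{(n,n)}(0)$. Let $n\to\infty$
with $t$ fixed. By Corollary \ref{cor:int}(3) and Theorem \ref{th:asy}(a), the ratio tends to
$e^{-\e_0Vt}$.

(b) Suppose $\alpha:=\alpha_C(V)>\e_0V$. By Theorem \ref{th:asy}(a) this forces $V<1$. We claim
that for some $\kappa>0$, all large $t$ and all $x$,
\begin{equation}\label{gain}
C_x(t)\le e^{-\alpha t+(\gamma-\kappa)|x|}.
\end{equation}
Write $\ell=\ell(x)$. The dynamics is invariant under the exchange of the two coordinates, and
$(x_1,x_2)+(x_2,x_1)=(\ell,\ell)$. So
\begin{equation}\label{fold}
C_x(t)^2\le C_{(\ell,\ell)}(2t).
\end{equation}
Take $n$ and $y$ from Lemma \ref{lem:2}, with $\ell\cdot\ell(y)\le0$. We apply Proposition
\ref{prop:basic}(3) to $2n$ copies of \eqref{fold} for $x$ and $|\ell|$ copies for $y$. The
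displacements add up to zero, so by \eqref{fekete}
\[
C_x(t)^{4n}\,C_y(t)^{2|\ell|}\le C\big(2t(2n+|\ell|)\big)\le e^{-2\alpha t(2n+|\ell|)} .
\]
Inserting the lower bound on $C_y(t)$ gives
\[
\log C_x(t)\le-\alpha t+|\ell|\Big(\gamma-\frac{(\alpha-\e_0V)t-2\log n}{2n}\Big).
\]
Since $|\ell|\le|x|$, this proves \eqref{gain} with $\kappa=\min\{\gamma,(\alpha-\e_0V)/4J\}$.

Fix $\delta>0$. By \eqref{gain} and Lemma \ref{lem:1}, the sites with $|x|>\delta t$ contribute
at most $e^{-\alpha t-\kappa\delta t+o(t)}$ to the sum in that lemma. This is negligible compared
with $C(t)=e^{-\alpha t+o(t)}$. So for large $t$ there is $x$ with $|x|\le\delta t$ and
$I_x(t)\ge c\,C(t)$.

Start two monotonically coupled processes from a sample of $\mu$, with the spin at the origin set
to $+1$ and to $-1$. By translation invariance, $I_x(t)$ is the probability that they differ at
$-x$ at time $t$. A disagreement disappears at a bounded rate. Since $V<1$, the rates are strictly
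monotone in each of the four neighbors, so a disagreement spreads to any given neighbor at a rate
bounded below. Following a shortest path to the origin, we get $I_0(t+u)\ge e^{-c'u}I_x(t)$ for
all $u\ge|x|$. Hence, for large $t$,
\[
I_0\big((1+\delta)t\big)\ge c\,e^{-c'\delta t}\,C(t).
\]
Also $I_0(t)\le c\,C(t)$ by Lemma \ref{lem:1}. As $\delta$ is arbitrary, (b) follows.

To prove \eqref{weak}, let $f_t=P_t\s_0$. By stationarity and \eqref{poincare},
\[
\frac d{dt}\mu(f_t^2)=-4\sum_x\mu\big(c_x^V(\nabla_xf_t)^2\big)\le-4e^{-4\beta}\lambda_0\,\mu(f_t^2).
\]
Thus $\alpha_C(V)\ge2e^{-4\beta}\lambda_0$ for all $V$, and (b) applies when $V$ is small.

Finally, $C^V(t)$ is continuous in $V$ by Proposition \ref{prop:basic}(1). So $\alpha_C$ is upper
semicontinuous, by \eqref{fekete}. Since $\alpha_C(1)=\e_0<2$, Lemma \ref{lem:3} gives
$\alpha_R(V)>\alpha_C(V)$ for $V$ close to $1$. For these $V$, (b) excludes $\alpha_C(V)>\e_0V$,
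and (a) excludes $\alpha_C(V)<\e_0V$. This proves \eqref{strong}.
\end{proof}

\subsection{Proofs of the Lemmas}

We begin with an equilibrium bound. The sequence $C_{(n,n)}(0)$ is supermultiplicative and its
$n$-th root tends to $k$, so it is at most $k^n$. By \eqref{fold} at $t=0$ and the symmetries of
the lattice, $\mu(\s_0\s_y)\le e^{-\gamma|y|}$. By the Simon--Lieb inequality \cite{Lb}, the
magnetization at the origin in $\Delta_r$ with plus boundary condition is at most
$\sum_{|y|=r}\mu(\s_0\s_y)$. By monotonicity in the boundary condition, the function
$h_r=\mu(\s_0\mid\s_y,\ y\notin\Delta_r)$ therefore satisfies
\begin{equation}\label{static}
\|h_r\|_\infty\le(4r+1)e^{-\gamma r},\qquad r\ge0 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:1}]
Let $f=P_t\s_0$. The conditional expectations of $\s_x$ and $f$, given all the spins other than
$\s_x$, are increasing functions. By FKG their covariance is nonnegative. So $C_x(t)$ is at least
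the mean of the conditional covariance of $\s_x$ and $f$, which is at least
$I_x(t)/\cosh^24\beta$.

For the second inequality, let $\rho$ be the Ising measure in $\Delta_{r+1}$ with any boundary
condition. Let $P^\rho_u$ be the semigroup of the reversible rates $c_x^0$ in this volume. By
\eqref{poincare}, and since all weights of $\rho$ are at least $e^{-c'(r+1)^2}$,
\[
\|\nabla_xP^\rho_uh_r\|_\infty\le\|h_r\|_\infty\min\big\{1,e^{c'(r+1)^2-cu}\big\}.
\]
Therefore
\[
\Cov_\rho(h_r,f)=2\int_0^\infty\sum_{|x|\le r}\rho\big(c_x^0\,\nabla_xP^\rho_uh_r\,\nabla_xf\big)\,du
\le c\,(r+1)^2\|h_r\|_\infty\sum_{|x|\le r}\rho(\nabla_xf).
\]
Averaging over the boundary condition and using \eqref{static},
\[
\mu\big((h_r-h_{r+1})f\big)\le c\,(r+1)^3e^{-\gamma r}\sum_{|x|\le r}I_x(t).
\]
Since $h_0=\s_0$ and $h_r\to0$, summation over $r\ge0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:2}]
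Choose $J$ so large that $K_0/2J\le k$ and $k^J<e^{-\e_0}$. Then $(K_0t/2n)^{2n}\le k^{2n}$, which
is exponentially smaller than $k^ne^{-\e_0t}$. On the diagonal $2n$ we take $y=(n,n)$, and apply
Corollary \ref{cor:int}(3) and Theorem \ref{th:asy}(a).

For the other diagonal we use the chain of Section \ref{sec:chain} with $M=-2n$, $N=2n$ and the
time dependent positive function
\[
\chi_u=e^{V(t-u)(H-E)}\big(1+\tfrac12Z_{-n}\big)\psi,\qquad0\le u\le t .
\]
By Lemma \ref{lem:int}, the probability measures $\pi_{\chi_u,\psi}$ solve the forward equation
for the generators $\mathcal G^{\chi_u}$. At time $t$ the mean of $\s_0$ is
$\frac12\mu_L(\s_{(-n,-n)}\s_0)$. At time $0$ the density with respect to $\mu_L$ is $1+G/2$,
where $G=e^{VtQ}\eta_{-n}$ is a function of the diagonal $-2n$ with $|G|\le1$ and $\mu_L(G)=0$.

Let $f$ be $P_t\s_0$ evaluated with all spins outside $\Delta_{2n}$ set to $+1$. It is increasing.
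By Proposition \ref{prop:basic}(1), it is within $2k^{2n}$ of $P_t\s_0$, and also of the mean of
$\s_0(t)$ in the chain above given the initial configuration. Letting $L\to\infty$, we find
\[
\liminf_{L\to\infty}\Cov_{\mu_L}(G,f)\ge C_{(n,n)}(0)-c\,k^{2n}.
\]
Since $|G|\le1$, the function $\sum_{\ell(y)=-2n}\s_y-G$ is increasing. So by FKG
\[
\Cov_{\mu_L}(G,f)\le\sum_{\ell(y)=-2n}\Cov_{\mu_L}(\s_y,f).
\]
Represent each site of the cylinder by a point $y$ with minimal $|y|$. If $|y|\ge10n$, condition
on the spins outside the ball of radius $\lfloor|y|/2\rfloor$ around $y$. For large $L$ this ball
embeds in the cylinder and misses $\Delta_{2n}$. By \eqref{static}, all these sites together
contribute at most $c\,ne^{-5\gamma n}\le c'k^{2n}$. Letting $L\to\infty$ in the remaining terms,
\[
\sum_{\ell(y)=-2n,\ |y|<10n}C_y(t)\ge C_{(n,n)}(0)-c\,nk^{2n}\ge c'n^{-1/2}e^{-2\gamma n}
\]
for large $t$. The sum has $O(n)$ terms, so one of them is at least $n^{-2}e^{-2\gamma n}$.
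\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:3}]
For $V=1$ this follows from Theorem \ref{th:asy}(c), so let $q=1-V>0$. Consider the coupled
processes $\s\ge\s'$ used in the proof of Theorem \ref{th:trans}(b). Let $p_x(t)$ be the
probability that they differ at $x$, so that $p_0=I_0$. Then $\frac d{dt}p_x$ is the mean of
$\s_x'c_x^V(\s')-\s_xc_x^V(\s)$.

If the two configurations agree at $x-e_1$ and $x-e_2$, then
$\s'_xc_x^+(\s')-\s_xc_x^+(\s)\le-2\cdot\mathbf 1_{\{\s_x\ne\s'_x\}}$. Otherwise the same bound
holds after adding $4e^{4\beta}$ to the right side. The same is true of $c_x^-$, with the
neighbors $x+e_1$ and $x+e_2$. Hence
\[
\frac d{dt}p_x\le-2p_x+4e^{4\beta}\big(p_{x-e_1}+p_{x-e_2}+q\,p_{x+e_1}+q\,p_{x+e_2}\big).
\]
The sum $\Sigma(t)=\sum_xq^{\ell(x)/2}p_x(t)$ converges locally uniformly by Proposition
\ref{prop:basic}(1). It satisfies $\Sigma(0)=1$ and
$\Sigma'\le(-2+16e^{4\beta}\sqrt q)\,\Sigma$. Since $I_0\le\Sigma$, the lemma follows.
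\end{proof}

\end{document}
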